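# Nets of finite rank are theta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ward and Stange showed that elliptic divisibility sequences and elliptic nets come from cubic curves. We prove the corresponding theorem in all dimensions. If $f:\mathbb Z^r\to K$ is not supported in a half-space and the matrices $f(x+y+c)f(x-y)$ have finite rank, then $f$ comes from theta functions on a commutative algebraic group. The same holds for pairs of functions. We deduce all entire solutions of the Rochberg–Rubel equation. We also prove that every primitive Gale–Robinson sequence has finite rank, as conjectured by Ustinov, with the bounds conjectured by Beluhov.

## 1. Introduction

Let $K$ be a field and $\Gamma=\mathbb Z^r$. For $f:\Gamma\to K$ write $f_a(x)=f(x+a)$. A pair $(f,g)$ has **finite rank** if, for every $c\in\Gamma$, the matrix

$$M_c=\big(f(x+y+c)\,g(x-y)\big)_{x,y\in\Gamma}$$

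has finite rank. We say that $f$ has finite rank if $(f,f)$ does. Stange's elliptic net relation

$$W(p+q+s)W(p-q)W(r+s)W(r)+(\text{cyclic permutations of }p,q,r)=0$$

implies that every $M_c$ for $(W,W)$ has rank at most 2. Finite rank is thus the general form of the addition law that defines elliptic nets.

### Previous results

*Classification.* Ward [Wa] and Stange [St] showed that nondegenerate elliptic sequences and nets come from Weierstrass cubics. Xu [Xu] classified all elliptic sequences over a field. Avdeeva and Bykovskii [AB] introduced pairs of complex sequences of finite rank, under the name *hyperelliptic systems*, and Illarionov [I2, I3] treated systems of rank 4. To my knowledge no classification in arbitrary rank was known, even for $r=1$ and $K=\mathbb C$.

*Entire functions.* The equation

$$f(x+y)g(x-y)=\sum_{j=1}^N\alpha_j(x)\beta_j(y)\tag{1}$$

was solved for $N=2$ by Rochberg–Rubel [RR] and Bonk [Bon]. In one variable it was solved for $N=3$ by Illarionov [I1], and for special $g$ in [IR]; see also [By]. For $f=g$, Barsotti's theory of theta types relates power series solutions to algebraic groups (see [Bot]). That theory is local and does not apply to sequences.

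*Gale–Robinson sequences.* Let $n_1,n_2,n_3$ be positive integers with sum $n$. A Gale–Robinson sequence is a solution $s:\mathbb Z\to K^*$ of

$$s(k)s(k+n)=\sum_{i=1}^3a_i\,s(k+n_i)\,s(k+n-n_i),\qquad a_i\in K.\tag{2}$$

It is *primitive* if $\gcd(n_1,n_2,n_3)=1$; the others are interleavings of primitive ones. The family includes Somos-4 to Somos-7 and has the Laurent property [FZ]. Theta function solutions of Somos-6 were found by Fedorov and Hone [FH].

Ustinov conjectured finite rank in general ([Us]; see [Be, §1]). Beluhov made this precise as follows. The *diamond rank* of $s$ is the larger of the ranks of $M_0$ and $M_1$. The *half-diamond rank* is the largest rank obtained from $M_0$ or $M_1$ by fixing the parity of $x$ or of $y$. He conjectured the bounds in Theorem C below [Be, Conjectures 1 and 2] and established them for $n\le7$.

### New results

Call a function, or a space of functions, **full** if its support lies in no half-space of $\mathbb R^r$. Theta data and theta nets are defined in §2. A theta net is the array of values of a section of a line bundle along a finitely generated subgroup of a commutative algebraic group. Let $\vartheta(\,\cdot\,;\Omega)$ be the Riemann theta function on $\mathbb C^h$, with $\vartheta=1$ if $h=0$.

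**Theorem A.** *Let $K$ be algebraically closed, of any characteristic, and let $f,g:\Gamma\to K$ be full. The following are equivalent.*

*(a) The pair $(f,g)$ has finite rank.*

*(b) There are a subgroup $\Gamma_0\subset\Gamma$ of finite index and one theta datum on $\Gamma_0$ for which all $f_c|_{\Gamma_0}$ and $g_c|_{\Gamma_0}$, $c\in\Gamma$, are theta nets.*

*If $K=\mathbb C$, they are also equivalent to:*

*(c) There are $h\ge0$, a Riemann matrix $\Omega$, a linear map $Z$ into $\mathbb C^h$ and a polynomial $q$ of degree at most 2, such that each of $f,g$ is a finite sum*

$$e^{q(x)}\sum_j p_j(x)\,e^{\ell_j(x)}\,(\partial^{\alpha_j}\vartheta)(Zx+z_j;\Omega),\tag{3}$$

*with polynomials $p_j$, linear forms $\ell_j$, multi-indices $\alpha_j$ and points $z_j\in\mathbb C^h$.*

*For $r=1$, the only other pairs of nonzero sequences of finite rank are those in which both have finite support.*

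So the classification of sequences is complete. For $r\ge2$ we do not treat arrays supported in a half-space.

**Theorem B.** *Nonzero entire functions $f,g$ on $\mathbb C^r$ satisfy (1) for some $N$ if and only if both have the form (3), with the same $\Omega$, $q$ and complex linear map $Z$.*

**Theorem C.** *Over any field, a primitive Gale–Robinson sequence has diamond rank at most $2^m$ if $n=2m+2$, and half-diamond rank at most $2^m$ if $n=2m+3$.*

Theorems A and C show that **every** primitive complex Gale–Robinson sequence has the form (3), with no genericity assumption. The lack of such a general formula was noted in [BPW]. We also obtain a Skolem–Mahler–Lech theorem.

**Corollary D.** *In characteristic 0, the zero set of a sequence of finite rank and infinite support is the union of a finite set and finitely many residue classes.*

Sections 2–5 prove Theorems A and B and Corollary D. Section 6, which is independent of the classification, proves Theorem C.

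## 2. Theta nets

In §§2–4 the field $K$ is algebraically closed. Let $G$ be a smooth connected commutative algebraic group. We use two standard facts (see [Br2]).

- By Chevalley's theorem, $G$ is an extension of an abelian variety $A$ by a connected affine group. The map $G\to A$ is Zariski locally trivial with fibre $\mathbb G_m^a\times\mathbb A^b$. Hence every line bundle on $G$ is a pullback from $A$.
- By Rosenlicht's lemma, a unit on a product of irreducible varieties is a product of units on the factors.

For a line bundle $L$ on $G$, let $\Theta(L)$ be the line bundle on $G^3$ with fibres

$$\Theta(L)_{x,y,z}=L_{x+y+z}\,L_x\,L_y\,L_z\,L_{x+y}^{-1}\,L_{x+z}^{-1}\,L_{y+z}^{-1}\,L_0^{-1}.$$

It has an obvious trivialization wherever one of $x,y,z$ is $0$. By the theorem of the cube on $A$, these extend to a trivialization $\mathbf c_L$ on $G^3$. It is unique by Rosenlicht's lemma. This is the cubical structure of $L$, in the sense of Breen [Bre].

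**Definition.** A *theta datum* on a lattice $\Gamma_0$ consists of $G$ and $L$ as above, a homomorphism $\varphi:\Gamma_0\to G(K)$, and nonzero vectors $\varepsilon(x)\in L_{\varphi(x)}$ satisfying

$$\frac{\varepsilon(x+y+z)\,\varepsilon(x)\,\varepsilon(y)\,\varepsilon(z)}{\varepsilon(x+y)\,\varepsilon(x+z)\,\varepsilon(y+z)\,\varepsilon(0)}=\mathbf c_L(\varphi x,\varphi y,\varphi z).\tag{4}$$

Its *theta nets* are the functions $x\mapsto\theta(\varphi x)/\varepsilon(x)$ with $\theta\in H^0(G,L)$.

Two solutions $\varepsilon$ of (4) differ by a function $\Gamma_0\to K^*$ with trivial third multiplicative differences. This corresponds to Stange's scale equivalence. Her nonsingular nets are the case of an elliptic curve with $L=\mathcal O(O)$.

**Proof of (b)⇒(a).** Split $M_c$ into finitely many blocks according to the classes of $x$ and $y$ modulo $\Gamma_0$. Each block is $f'(x+y)g'(x-y)$, with $x,y\in\Gamma_0$, for the theta nets $f',g'$ of two sections $\theta_1,\theta_2$.

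For $\xi,\eta\in G$, the value $\mathbf c_L(\xi,\eta,-\eta)$ gives an isomorphism

$$L_{\xi+\eta}L_{\xi-\eta}\cong L_\xi^2\otimes(L_\eta L_{-\eta}L_0^{-2}).$$

By (4), it takes $\varepsilon(x+y)\varepsilon(x-y)$ to $\varepsilon(x)^2\otimes\varepsilon(y)\varepsilon(-y)\varepsilon(0)^{-2}$. By the Künneth formula, it takes $\theta_1(\xi+\eta)\theta_2(\xi-\eta)$ to a finite sum of products of a section in $\xi$ and a section in $\eta$. So each block has finite rank. ∎

## 3. Constructing the group

The product of two spaces of functions means the span of the products. The columns of $M_c$ are the functions $f_ag_b$ with $a+b=c$. So $(f,g)$ has finite rank exactly when these span a finite-dimensional space for each $c$. This condition is symmetric and bilinear, and it is preserved by translating $f$ or $g$.

**Lemma 1.** *Let $\mathcal F,\mathcal G$ be finite-dimensional spaces such that every pair in $\mathcal F\times\mathcal G$ has finite rank. There is a constant $C$ with the following properties.*

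*(i) Every product $\mathcal F_{a_1}\cdots\mathcal F_{a_d}\mathcal G_{b_1}\cdots\mathcal G_{b_e}$ with $d,e\ge1$ lies in a sum of products of the same shape and the same index sum, whose indices are all within $C$ of their mean.*

*(ii) If $\mathcal F$ and $\mathcal G$ are full, every point of $\Gamma$ is within $C$ of both supports.*

*Proof.* Up to translation there are finitely many sums $a+b$ to consider, one for each class modulo $2\Gamma$. So for some $C_0$, every $\mathcal F_a\mathcal G_b$ lies in the sum of the $\mathcal F_{a'}\mathcal G_{b'}$ with $a'+b'=a+b$ and $|a'-b'|\le C_0$.

Apply this whenever $|a_i-b_j|>C_0$. The sum of the squared Euclidean lengths of the indices decreases, so the process stops. Any two indices are then within $2C_0$ of each other, which proves (i).

For (ii), write $t\in\Gamma$ as a mean of points $a_i$ of the first support and as a mean of points $b_j$ of the second, allowing repetitions. The product in (i) does not vanish at $0$. Hence neither does some product whose indices are within $C$ of $t$. ∎

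A **system** is a finite-dimensional space of functions in which every pair has finite rank.

Call a nonzero translation-invariant space $\mathcal T$ of functions **algebraic** if there are a subgroup $\Gamma_0$ of finite index, a group $G$ as in §2, and a homomorphism $\varphi:\Gamma_0\to G(K)$ with dense image, such that the following hold.

- **(A1)** If $f,g\in\mathcal T$, $x_0\in\Gamma_0$ and $g(x_0)\ne0$, then $f/g$ is *regular near $x_0$*. This means that $\varphi(x_0)$ has an open neighbourhood $O$ such that, on $\varphi^{-1}(O)$, the function $g$ has no zero and $f/g$ is the pullback of a regular function on $O$.
- **(A2)** If $g\in\mathcal T$ and $g(0)\neq0$, the poles of the resulting rational functions $f/g$ on $G$ are bounded by a divisor independent of $f\in\mathcal T$.

**Proposition 2.** *The span $\mathcal T$ of the translates of a full system $\mathcal E$ is algebraic.*

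*Proof.* By Lemma 1(ii), the space $\mathcal E'=\sum_{|b|\le C}\mathcal E_b$ has no common zero. Let $\mathbf e_i$ be the standard basis of $\Gamma$ and put $\mathcal V=\mathcal E'+\sum_i\mathcal E'_{\mathbf e_i}$. This is a system whose translates span $\mathcal T$, and

$$\mathcal V_a\cap\mathcal V_{a+\mathbf e_i}\ \text{ has no common zero, for all }a,i.\tag{5}$$

From now on $C$ is the constant of Lemma 1 for $\mathcal F=\mathcal G=\mathcal V$.

**Step 1: a graded ring.** Put

$$R_{d,s}=\sum_{a_1+\dots+a_d=s}\mathcal V_{a_1}\cdots\mathcal V_{a_d},\qquad R=\bigoplus_{d\ge0,\ s\in\Gamma}R_{d,s},\qquad R^{(t)}=\bigoplus_{d\ge0}R_{d,dt}\quad(t\in\Gamma).$$

The direct sums are external, and the part with $d=0$ is $K$. The ring $R$ is reduced, since it embeds in the group ring of $\mathbb Z\times\Gamma$ over the ring of functions on $\Gamma$.

By Lemma 1, $R^{(t)}$ is spanned by the monomials of mean index $t$ in bases of the finitely many $\mathcal V_a$ with $|a-t|\le C$. By Gordan's lemma it is a finitely generated algebra. Write $R^{(t)}_+$ for its part with $d>0$.

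**Step 2: if a prime $\mathfrak q\subset R$ does not contain $R_+^{(0)}$, then it contains no $R_+^{(u)}$.**

Choose a minimal prime $\mathfrak p\subset\mathfrak q$. Each $R_{1,a}=\mathcal V_a$ has no common zero, so its annihilator in $R$ is zero. Every finite subset of a minimal prime of a reduced ring has nonzero annihilator. Hence the image $V_a$ of $R_{1,a}$ in $F=\operatorname{Frac}(R/\mathfrak p)$ is nonzero.

Lemma 1 applied to $V_aV_0$ shows that, for $|a|>2C$, the space $V_a$ lies in the field generated by the $V_b$ with $|b|<|a|$. So $F$ is finitely generated over $K$.

Let $Y$ be any normal projective model of $F$, with an ample class to measure degrees. For a prime divisor $D\subset Y$ and a finite-dimensional subspace of $R$ or $F$, let $v_D$ denote the least order along $D$ on its image in $F$. Define

$$m_D(t)=\inf_{d\ge1}\ v_D(R_{d,dt})/d\qquad(t\in\Gamma).$$

By Lemma 1,

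$$\min_{|a-t|\le C}v_D(V_a)\le m_D(t)\le v_D(V_t).$$

Thus $m_D(t)$ is finite, and for each $t$ it vanishes for all but finitely many $D$. Taking powers to reach a common $d$, and using $R_{d,d(t+u)}R_{d,d(t-u)}\subset R_{2d,2dt}$, we get

$$2m_D(t)\le m_D(t+u)+m_D(t-u).\tag{6}$$

Put $m(t)=\sum_D\deg(D)\,m_D(t)$. A nonzero element of $V_t$ has a divisor of degree zero, so $m(t)\le0$. The sequence $k\mapsto m(t+ku)$ is therefore convex and bounded above on $\mathbb Z$, hence constant. It follows that **equality holds in (6) for every $D$ on every model $Y$**.

Now suppose $R_+^{(u)}\subset\mathfrak q$. Choose a finitely generated subalgebra $R'\subset R/\mathfrak p$, with fraction field $F$, that contains the images of $R^{(0)}$, $R^{(u)}$ and $R^{(-u)}$. The prime $\mathfrak q'$ of $R'$ induced by $\mathfrak q$ is nonzero, since it contains $V_u$.

Blow up the closure of $\mathfrak q'$ in a projective closure of $\operatorname{Spec}R'$ and normalize. This gives a prime divisor $D$ with centre $\mathfrak q'$. Then $m_D(-u)\ge0$. Also $m_D(0)=0$, by the hypothesis on $\mathfrak q$. Finally $m_D(u)>0$, because the finitely many generators of $R^{(u)}$ of positive degree all have positive order. This contradicts equality in (6).

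**Step 3: the group.** Choose $N$ such that $\mathcal H=R_{N,0}$ satisfies $\mathcal H^k=R_{kN,0}$ for all $k$. The space $\mathcal H\supset\mathcal V^N$ has no common zero, so evaluation at $x\in\Gamma$ defines a point $p_x\in\mathbb P(\mathcal H^*)$. Let $X$ be the Zariski closure of these points. Its homogeneous coordinate ring is $S=\bigoplus_k\mathcal H^k$. We claim that

$$\mathcal H_a\mathcal H_{-a}\subset\mathcal H^2\ \text{ has no base point on }X.\tag{7}$$

The grading makes $S$ a direct summand of $R$ as an $S$-module. So the prime of any point of $X$ is the contraction of a prime $\mathfrak q$ of $R$. By Step 2, some homogeneous element of $R_+^{(a)}$ is outside $\mathfrak q$. Its $N$-th power lies in a power of $\mathcal H_a=R_{N,Na}$, so $\mathcal H_a\not\subset\mathfrak q$. The same holds for $-a$, which proves (7).

By (7), multiplication defines a morphism $X\to\mathbb P((\mathcal H_a\otimes\mathcal H_{-a})^*)$. It sends $p_x$ to the Segre image of $(p_{x+a},p_{x-a})$. By density it factors through a morphism $(\sigma_a,\sigma_{-a}):X\to X\times X$, and

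$$\sigma_a(p_x)=p_{x+a},\qquad\sigma_a^*\mathcal O(1)\otimes\sigma_{-a}^*\mathcal O(1)\cong\mathcal O(2).$$

The first formula shows that $\sigma$ is an action of $\Gamma$ on $X$. The second shows that the degree of $\sigma_{ka}^*\mathcal O(1)$ on any curve is an affine function of $k\in\mathbb Z$. This degree is always positive, so it is constant. Thus $\Gamma$ fixes the numerical class of $\mathcal O(1)$.

Some $p_x$ lies on only one irreducible component of $X$, so every $p_x$ does. Let $X_0$ be the component through $p_0$ and let $\Gamma_0$ be its stabilizer, which has finite index. Then $p_x\in X_0$ exactly when $x\in\Gamma_0$, and these points are dense in $X_0$.

The automorphisms of a projective variety that fix an ample numerical class form an algebraic group of finite type, because their graphs have one Hilbert polynomial (see [Br1]). Let $G$ be the reduced closure of $\sigma(\Gamma_0)$ in this group for $X_0$. It is smooth and commutative.

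The orbit $Gp_0$ is dense in $X_0$, hence open. By commutativity, the scheme-theoretic stabilizer of $p_0$ acts trivially on this orbit, hence on $X_0$, so it is trivial. We may therefore identify $G$ with the open set $Gp_0$. In particular $G$ is connected, and $\varphi(x)=p_x$ is a homomorphism $\Gamma_0\to G(K)$ with dense image.

**Step 4: (A1) and (A2).** First let $f,g\in\mathcal V_a$ with $g(x_0)\ne0$. Then $f/g=fg^{N-1}/g^N$ is the pullback, by $\sigma_a:G\to X$, of a ratio of linear forms. So it is regular near $x_0$. By (5), we can pass from any $\mathcal V_a$ to any other through functions that do not vanish at $x_0$. Multiplying the successive ratios and taking linear combinations gives (A1).

Fix $g\in\mathcal T$ with $g(0)\ne0$. For $a\in\Gamma$, let $D_a$ be the coefficientwise minimum of the divisors on $G$ of the nonzero rational functions in $\mathcal H_a/g^N$. Pulling (7) back by $\sigma_a$ gives

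$$D_{a+b}+D_{a-b}=2D_a\qquad(a,b\in\Gamma).$$

Divisors form a torsion-free group, so $E_a=D_a-D_0$ is additive in $a$.

For $y\in\Gamma_0$, the pullback of $E_a$ under translation by $\varphi(y)$ is $D_{a+y}-D_y=E_a$. A divisor invariant under a dense subgroup is zero, so $D_a=D_0$ for all $a$. For $f\in\mathcal V_a$ we have $f^N\in\mathcal H_a$, and hence $N\operatorname{div}(f/g)\ge D_0$. This bound passes to sums, which proves (A2). ∎

## 4. The classification

**Proposition 3.** *If $\mathcal T$ is algebraic, then $(G,\varphi)$ extends to a theta datum for which every $f|_{\Gamma_0}$, $f\in\mathcal T$, is a theta net.*

*Proof.* Fix $g\in\mathcal T$ with $g(0)\neq0$. By (A2) there is a least divisor $D$ bounding the poles of all $f/g$. Put $L=\mathcal O(D)$, and let $\theta_f$ be the section given by $f/g$. These sections vanish on no common prime divisor.

Let $x\in\Gamma_0$ and choose $f\in\mathcal T$ with $f(x)\ne0$. By (A1), every $\theta_{f'}/\theta_f$ is regular at $\varphi(x)$. A component of $\operatorname{div}\theta_f$ through $\varphi(x)$ would thus be common to all the sections. So $\theta_f(\varphi x)\neq0$. Put $\varepsilon(x)=\theta_f(\varphi x)/f(x)$. By (A1),

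$$\theta_{f'}(\varphi x)=f'(x)\,\varepsilon(x)\qquad\text{for all }f'\in\mathcal T.$$

It remains to prove (4). Fix $y\in\Gamma_0$ and let $t$ be translation by $\varphi(y)$. The rational section $\beta=t^*\theta_f/\theta_{f_y}$ of $t^*L\otimes L^{-1}$ is independent of the choice of $f$ with $\theta_f\neq0$. Neither the $t^*\theta_f$ nor the $\theta_{f_y}$ have a common divisor, so $\beta$ has no zeros or poles. Also $\beta(\varphi x)=\varepsilon(x+y)/\varepsilon(x)$.

Now

$$\frac{\beta(\xi+\eta)\,\beta(0)}{\beta(\xi)\,\beta(\eta)}\qquad\text{and}\qquad\mathbf c_L(\xi,\varphi y,\eta)$$

trivialize the same line bundle on $G^2$, and they agree when $\xi=0$ or $\eta=0$. By Rosenlicht's lemma they are equal. Evaluating at $(\varphi x,\varphi z)$ gives (4). ∎

**Proof of (a)⇒(b).** Let $\mathcal T_f$ and $\mathcal T_g$ be the spans of the translates of $f$ and $g$. Let $\mathcal E$ be spanned by the $f_ag_b$ with $a,b$ in a large ball. By Lemma 1, $\mathcal E$ is a system, it has no common zero, and its translates span $\mathcal T_f\mathcal T_g$. So $\mathcal T_f\mathcal T_g$ is algebraic, by Proposition 2.

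For $f_1,f_2\in\mathcal T_f$, write $f_1/f_2=(f_1g')/(f_2g')$ with $g'\in\mathcal T_g$ and $g'(x_0)\ne0$. This shows that $\mathcal T_f$ is algebraic too. By Proposition 3 and (b)⇒(a), $f$ has finite rank. So does $g$.

Hence $Kf+Kg$ is a full system. Propositions 2 and 3, applied to it, give (b) with $\varphi(\Gamma_0)$ dense in $G$. ∎

**The remaining sequences.** Let $r=1$ and let $(f,g)$ be a pair of nonzero sequences of finite rank, not both full. By symmetry we may assume that $\operatorname{supp}f$ is bounded below. By Lemma 1(i), $\operatorname{supp}f$ comes within $C$ of $(a+b)/2$ for all $a\in\operatorname{supp}f$ and $b\in\operatorname{supp}g$. So $\operatorname{supp}g$ has a least element $b$.

If $\operatorname{supp}f$ is infinite, choose $a_1<a_2<\cdots$ in it of the same parity. For suitable $c$ we can solve $x_i+y_i+c=a_i$ and $x_i-y_i=b$. The submatrix $(M_c(x_i,y_j))$ is triangular with nonzero diagonal, which is a contradiction. So $\operatorname{supp}f$ is finite, and likewise $\operatorname{supp}g$. Conversely, finitely supported pairs clearly have finite rank. ∎

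**Proof of Corollary D.** Extend scalars and apply (b), with $\varphi(\Gamma_0)$ dense. In characteristic 0, every infinite subset of a dense cyclic subgroup of a connected commutative algebraic group is dense [CS, Theorem 7]. So on each coset of $\Gamma_0$ the sequence either vanishes identically or has finitely many zeros. ∎

## 5. Formulas over the complex numbers

We use the classical addition formula

$$\vartheta(u+v)\vartheta(u-v)=\sum_{j=1}^{2^h}\Theta_j(u)\Theta_j(v),\tag{8}$$

where the $\Theta_j$ are the theta functions of second order. Applying $(\partial_u+\partial_v)^\alpha(\partial_u-\partial_v)^\beta$ shows that $\partial^\alpha\vartheta(u+v)\,\partial^\beta\vartheta(u-v)$ has finite rank. The other factors in (3) also give kernels of finite rank, since $q(x+y+c)+q(x-y)$ has no mixed terms. Rank is submultiplicative under entrywise products. This proves (c)⇒(a) and the "if" part of Theorem B.

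**Lemma 4.** *Consider a complex theta datum with $H^0(G,L)\neq0$, and a homomorphism $\tilde\varphi:\Gamma_0\to V=\operatorname{Lie}G$ lifting $\varphi$. There are a Riemann matrix $\Omega$, a linear map $u:V\to\mathbb C^h$ and a function $\rho:\Gamma_0\to\mathbb C^*$ with trivial third differences, such that every theta net has the form $\rho\cdot(\Phi\circ\tilde\varphi)$. Here $\Phi$ is a finite sum of terms $p(v)e^{\ell(v)}(\partial^\alpha\vartheta)(u(v)+z;\Omega)$.*

*Proof.* We first reduce to a principal polarization. Write $L$ as a pullback from $A$. The affine kernel of $G\to A$ acts rationally on $H^0(G,L)$, so it has an eigenvector. The divisor of this eigenvector descends to an effective divisor on $A$. That divisor is the pullback of an ample divisor on $A/B$, for an abelian subvariety $B$.

Let $G_1\subset G$ be the preimage of $B$. By the affinization theorem [Br2], $G_1$ has a subgroup $G_2$ with $\mathcal O(G_2)=\mathbb C$ and $G_1/G_2$ affine. The bundle $L$ and all its sections descend to $G/G_2$, so we may replace $G$ by this quotient.

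An ample bundle on an abelian variety is the pullback of a principal one under an isogeny [BL, §4.1]. We may thus assume that $L$ is pulled back along a surjection

$$\pi:G\to\mathbb C^h/(\mathbb Z^h+\Omega\mathbb Z^h)$$

with affine kernel, from the bundle with section $\vartheta(u+z_0)$.

Write $G=V/\Pi$ and let $u:V\to\mathbb C^h$ be the differential of $\pi$. Sections of $L$ give entire functions on $V$ such that, for $\omega\in\Pi$ with $u(\omega)=m'+\Omega m$,

$$\Phi(v+\omega)=\exp\!\big(-\pi i\,m\cdot\Omega m-2\pi i\,m\cdot(u(v)+z_0)\big)\,\Phi(v).\tag{9}$$

These factors are exponentials of affine functions. So the induced trivialization of $\Theta(L)$ descends to the abelian variety and equals $\mathbf c_L$. The analytic trivialization of $L$ along $\tilde\varphi$ therefore satisfies (4). Its ratio to $\varepsilon$ is the function $\rho$.

Write $\ker u=\mathfrak t\oplus\mathfrak n$, the toric and unipotent parts. Choose linear coordinates $(u,\zeta,\nu)$ on $V$ with $\zeta|_{\mathfrak n}=0$ and $\nu|_{\mathfrak t}=0$. Since $\ker\pi$ acts rationally on sections, each $\Phi$ is a finite sum

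$$\Phi=\sum_{\chi,\alpha}e^{\chi(\zeta)}\nu^\alpha\,\Phi_{\chi,\alpha}(u)\tag{10}$$

with linear forms $\chi$. We show, by induction on the degree in $\nu$, that every entire function satisfying (9) and (10) has the required form.

For $|\alpha|$ maximal, comparison of coefficients shows that $e^{\chi(\zeta)}\Phi_{\chi,\alpha}(u)$ satisfies (9). So $\Phi_{\chi,\alpha}$ transforms under the finite-index sublattice $u(\Pi)$ as $\vartheta(u+z_0)$ does, up to a character. Decompose it under the finite quotient of the two lattices. Each component transforms in this way under the whole lattice, and so is a multiple of some $e^{\ell(u)}\vartheta(u+z)$.

Since $\Pi\cap\ker u\subset\mathfrak t$, each $\nu_j|_\Pi$ factors through $u(\Pi)$. By subtracting a linear form in $u$ from $\nu_j$ at the outset, we can arrange that $\nu_j(\omega)=2\pi i\,w_j\cdot m$ for some $w_j\in\mathbb C^h$. The operators

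$$\nabla_j=\nu_j+w_j\cdot\partial_u$$

then preserve (9). Subtracting the functions $\nabla^\alpha(e^{\chi(\zeta)}\Phi_{\chi,\alpha})$, for $|\alpha|$ maximal, lowers the degree of $\Phi$ in $\nu$. ∎

**Proof of (b)⇒(c).** A function $\rho$ on a lattice with trivial third differences is $e^q$ with $\deg q\le2$. So Lemma 4 gives (3) for all $f_c|_{\Gamma_0}$ and $g_c|_{\Gamma_0}$, with the same $q,Z,\Omega$.

Extend the polynomials and linear maps to $\Gamma$. The function $q(x-c)-q(x)$ is affine, and the indicator function of $c+\Gamma_0$ is a linear combination of characters. Summing over the cosets gives (3) on $\Gamma$. This completes the proof of Theorem A. ∎

**Proof of Theorem B.** Suppose (1) holds, and choose a finitely generated dense subgroup $\Gamma\subset\mathbb C^r$. The restrictions of $f,g$ to $\Gamma$ form a pair of finite rank.

They are also full. A nonzero homomorphism $\ell:\Gamma\to\mathbb R$ is either continuous or unbounded above on every nonempty open set. In both cases each set $\{\ell>c\}$ is dense in some open subset of $\mathbb C^r$, so neither $f$ nor $g$ vanishes on it identically.

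By §4, $\mathbb Cf+\mathbb Cg$ is a system, and we apply the construction of Proposition 2 to it. The space $\mathcal H$ consists of entire functions. So $x\mapsto p_x$ is holomorphic near $0\in\mathbb C^r$, with values in the open subset $G$ of $X$. By density it is a local homomorphism. Since $\Gamma$ is generated by its elements near $0$, we have $\Gamma_0=\Gamma$, and $\varphi$ has a complex linear lift $\tilde\varphi:\mathbb C^r\to V$.

By Lemma 4, $f=\rho\cdot(\Phi_f\circ\tilde\varphi)$ and $g=\rho\cdot(\Phi_g\circ\tilde\varphi)$ on $\Gamma$. By density, the meromorphic functions $f/(\Phi_f\circ\tilde\varphi)$ and $g/(\Phi_g\circ\tilde\varphi)$ are equal and have trivial third differences. That identity expresses the germ of this function at any point through its germs at seven general points. So it has no zeros or poles, and it equals $e^q$ with $\deg q\le2$. ∎

## 6. Gale–Robinson sequences

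We construct solutions of (2) from Prym theta functions and prove that they are Zariski dense among all solutions. The rank bounds then follow from (8).

The construction in §6.1 is the classical Baker–Akhiezer method for the discrete BKP equation [DJKM, Do]. We include a proof because we need its details. Spectral curves with centrally symmetric Newton polygons occur in [GK, Ge], and [FH] uses Prym varieties for Somos-6.

Put $d_1=\gcd(n_2,n_3)$, and define $d_2,d_3$ cyclically. Put $\delta=1$ if all $n_i$ are odd and $\delta=0$ otherwise, and let $d_0=1+\delta$. The numbers $d_0,\dots,d_3$ are pairwise coprime. Exactly one of them is even if $n$ is odd, and none is if $n$ is even. Define the integer $h$ by

$$2h=n-2-\sum_{i=0}^3(d_i-1).\tag{11}$$

A *gauge* is a sequence

$$\gamma(k)=e^{bk^2+b'k}\gamma_0(k)\gamma_1(k)\gamma_2(k)\gamma_3(k),$$

where $\gamma_i:\mathbb Z\to\mathbb C^*$ has period $d_i$. By coprimality, the gauges form a connected complex Lie group of dimension $3+\sum(d_i-1)=n+1-2h$.

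For type $(1,1,1)$ we have $h=0$, and every complex solution of (2) is a gauge. We exclude this type until §6.4. Then $h\ge1$. Indeed, with $d=d_1+d_2+d_3$ we have

$$n\ge d_1d_2+d_1d_3+d_2d_3\ge2d-3,$$

while $h\le0$ would give $n\le d$, and hence $n=3$.

### 6.1 Prym theta functions

Let $C$ be a compact Riemann surface of genus $2h$, with an involution $\iota$ that has exactly two fixed points $Q_\pm$. We use the following classical facts ([Mu], [BL, Ch. 12]).

The Prym variety $\mathrm{Pr}=(1-\iota)\operatorname{Jac}C$ has dimension $h$, and the polarization induced on it is twice a principal one. Write $\mathrm{Pr}=\mathbb C^h/(\mathbb Z^h+\Omega\mathbb Z^h)$ and $\alpha(p)=[p-\iota p]$. The map $1-\iota:\operatorname{Jac}C\to\mathrm{Pr}$ is dual to the inclusion. Consequently, when $\vartheta(z)\ne0$, the divisor $D_z$ of $p\mapsto\vartheta(z+\alpha(p))$ has degree $2h$, and

$$[D_{z'}-D_z]=z-z'\quad\text{in }\mathrm{Pr}\subset\operatorname{Jac}C.\tag{12}$$

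Let $P_1,P_2,P_3$ and their images under $\iota$ be six distinct points, and let $u_i\in\mathbb C^h$ lift $\alpha(P_i)$. For $\mathbf k\in\mathbb Z^3$ put $\tau(\mathbf k)=\vartheta(z+\mathbf k\cdot\mathbf u)$, where $\mathbf k\cdot\mathbf u=\sum k_iu_i$. Assume that $\tau$ has no zero. Then no $D_{z+\mathbf k\cdot\mathbf u}$ contains $Q_\pm$, $P_i$ or $\iota P_i$.

By (12) there is a unique meromorphic function $\phi_{\mathbf k}=\phi^z_{\mathbf k}$ with

$$\operatorname{div}\phi_{\mathbf k}=D_{z+\mathbf k\cdot\mathbf u}-D_z+\sum k_i(P_i-\iota P_i),\qquad\phi_{\mathbf k}(Q_+)=1.$$

Write $\mathscr L(D)$ for the Riemann–Roch space of $D$.

**Lemma 5.** *(i) For large $M$, the $\phi_{k\mathbf e_i}$ with $|k|\le M$ form a basis of $\mathscr L(D_z+MP_i+M\iota P_i)$.*

*(ii) There are nonzero constants $\kappa_{ij}$, for $i<j$, independent of $z$, such that*

$$\phi_{\mathbf k+\mathbf e_i+\mathbf e_j}-\phi_{\mathbf k}=\frac{\tau(\mathbf k+\mathbf e_i)\,\tau(\mathbf k+\mathbf e_j)}{\kappa_{ij}\,\tau(\mathbf k)\,\tau(\mathbf k+\mathbf e_i+\mathbf e_j)}\,(\phi_{\mathbf k+\mathbf e_j}-\phi_{\mathbf k+\mathbf e_i}).\tag{13}$$

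*(iii) With subscripts on $\tau$ denoting unit shifts,*

$$\tau\,\tau_{123}=\frac{\tau_1\tau_{23}}{\kappa_{12}\kappa_{13}}-\frac{\tau_2\tau_{13}}{\kappa_{12}\kappa_{23}}+\frac{\tau_3\tau_{12}}{\kappa_{13}\kappa_{23}}.\tag{14}$$

*Proof.* The functions in (i) have distinct orders at $P_i$, and the space has dimension $2M+1$. This proves (i).

On the universal cover of $C$, based at $Q_+$, we have

$$\phi_{\mathbf k}(p)=\prod_i\xi_i(p)^{k_i}\cdot\frac{\vartheta(z+\mathbf k\cdot\mathbf u+\alpha(p))\,\vartheta(z)}{\vartheta(z+\mathbf k\cdot\mathbf u)\,\vartheta(z+\alpha(p))}.$$

Here $\xi_i$ is defined by the case $\mathbf k=\mathbf e_i$. It is independent of $z$, because its divisor, its multipliers and its value at the base point are. Since $\alpha(Q_-)=0$ in $\mathrm{Pr}$, we obtain

$$\phi_{\mathbf k}(Q_-)=\prod_i\rho_i^{k_i},\qquad\phi_{\mathbf k}(P_j)=\prod_{i\ne j}\kappa_{ij}^{k_i}\cdot\frac{\tau(\mathbf k+\mathbf e_j)\,\tau(0)}{\tau(\mathbf k)\,\tau(\mathbf e_j)}\quad\text{if }k_j=0,\tag{15}$$

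with nonzero constants $\rho_i,\kappa_{ij}$ independent of $z$.

As $\vartheta$ is even, $\phi^z_{\mathbf k}\circ\iota=\phi^{-z}_{-\mathbf k}$, so $\rho_i^2=1$. The space in (i) separates $Q_+$ from $Q_-$ for large $M$, so $\rho_i=-1$.

By (i), $\mathscr L(D_z+\iota P_i)$ has basis $1,\phi_{\mathbf e_i}$. Hence $\mathscr L(D_z+\iota P_i-Q_+-Q_-)=0$, and

$$\dim\mathscr L(D_z+\iota P_i+\iota P_j-Q_+-Q_-)\le1.$$

This last space contains $\phi_{\mathbf e_i+\mathbf e_j}-1$ and the nonzero function $\phi_{\mathbf e_j}-\phi_{\mathbf e_i}$. Evaluation at $P_j$ shows that their ratio is $1/\phi_{\mathbf e_i}(P_j)$. By (15), this is (13) for $\mathbf k=0$. The general case follows from $\phi^z_{\mathbf k+\mathbf l}=\phi^z_{\mathbf k}\,\phi_{\mathbf l}^{z+\mathbf k\cdot\mathbf u}$.

Finally, evaluate (13) for $(i,j)=(1,2)$ and $\mathbf k=0$ at $P_3$, using (15). This gives (14) at $\mathbf k=0$, and shifting $z$ gives it everywhere. ∎

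### 6.2 A family of curves

Let $\mathbf n=(n_1,n_2,n_3)$ and $\Lambda=\{\lambda\in\mathbb Z^3:\mathbf n\cdot\lambda=0\}$. Let $T$ be the two-dimensional torus with characters $\chi^\lambda$, $\lambda\in\Lambda$. Put

$$v_1=(0,n_3,-n_2),\quad v_2=(-n_3,0,n_1),\quad v_3=(n_2,-n_1,0),\qquad\Delta=\sum_i[-\tfrac12,\tfrac12]\,v_i.$$

The hexagon $\Delta$ has area $n$ relative to $\Lambda$, and its edges $\pm v_i$ have lattice length $d_i$. Its vertices lie in $\Lambda+\mu$, where $\mu=\frac12\sum v_i$, and $\mu\in\Lambda$ exactly when $\delta=1$. We call the elements of $\Lambda+\mu$ *lattice points*. By Pick's formula, $\Delta$ has $2h+\delta$ interior lattice points.

Let $\lambda$ range over the nonzero lattice points of $\Delta$, one from each pair $\pm\lambda$. Consider

$$F=\sum c_\lambda G_\lambda,\qquad G_\lambda=\begin{cases}\chi^\lambda-\chi^{-\lambda}&\text{if }\delta=0,\\ \chi^\lambda+\chi^{-\lambda}-2&\text{if }\delta=1.\end{cases}$$

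The Laurent polynomial $\chi^\mu F$ defines a curve in $T$ that is invariant under inversion.

We require that the part of $F$ on each edge parallel to $v_i$ be a nonzero monomial times $(\chi^{v_i/d_i}-\beta)^{d_i}$, for some $\beta\ne0$. Opposite edges then have reciprocal roots $\beta$. The three nonzero vertex coefficients are free, and they determine the edges up to an unramified finite choice. The $h$ interior coefficients are also free. So these $F$ form a manifold of dimension $h+3$.

**Lemma 6.** *For $F$ in a nonempty open subset of this manifold, the curve is reduced and irreducible, and its normalization $C$ has genus $2h$. Inversion induces an involution $\iota$ of $C$ with exactly two fixed points, one of which, $Q_+$, lies over $1\in T$. There are six points $P_i,\iota P_i$ at infinity, and*

$$\operatorname{div}\chi^\lambda=\sum\lambda_i(P_i-\iota P_i)\qquad(\lambda\in\Lambda).\tag{16}$$

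*Proof.* We work in the toric surface of $\Delta$. The curve avoids the torus-fixed points, meets each boundary divisor at one point, and has arithmetic genus $2h+\delta$.

*The points of $T[2]$.* If $\delta=0$, every $G_\lambda$ vanishes at exactly the two points of $T[2]$ where $\chi^{2\mu}=1$, with nonzero differential. The same is true of $F$ when one vertex coefficient dominates all other coefficients. The edge conditions allow this.

If $\delta=1$, take all $c_\lambda>0$. Then $F<0$ on $T[2]\setminus\{1\}$, and $F$ has an ordinary node at $1$, because its Hessian $2\sum c_\lambda\,\lambda\otimes\lambda$ is definite.

These properties persist under small changes of $F$ in the family. We may also assume that the three vertex coefficients have distinct absolute values, so that every edge root has $|\beta|\ne1$. Now fix the boundary coefficients and perturb the interior ones generically.

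*Smoothness at infinity.* This is automatic on an edge with $d_i=1$. If $d_i>1$, we need the part of $F$ on the adjacent parallel lattice line not to vanish at $\beta$. That line meets the interior of $\Delta$ in a segment of length greater than $d_i$, so it contains a nonzero interior lattice point $\lambda$. The part of $G_\lambda$ on the line is a monomial or all of $G_\lambda$. Neither vanishes at $\beta$, since $|\beta|\neq1$. So a general $c_\lambda$ gives smoothness.

*Irreducibility.* Each point at infinity now lies on exactly one factor of $F$, which occurs once. So the edge vectors of the Newton polygons of the factors partition $\{\pm v_1,\pm v_2,\pm v_3\}$ into sets with sum zero.

Up to scaling, the only linear relation among the $v_i$ is $\sum n_iv_i=0$. Since $\mathbf n\ne(1,1,1)$, each set is symmetric. If $F$ were reducible, some factor would have edges $\pm v_i$ only. This would force $\beta=\beta^{-1}$, which is excluded.

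*Smoothness on $T\setminus T[2]$.* By Bertini's theorem it suffices to show that the common zeros of $F$ and the interior $G_\lambda$ lie in $T[2]$. If the interior lattice points are not collinear, their differences generate $\Lambda$, and this is immediate.

Otherwise they lie on a line through $0$, and there are at least two of them. No lattice point of $\Delta$ has lattice distance at least 2 from this line. If one did, the triangle it forms with two adjacent interior points would contain a further lattice point, which would be interior to $\Delta$ and off the line.

Choose coordinates $(y,w)$ on $T$, with $y$ a primitive character along the line. The common zeros of the interior $G_\lambda$ satisfy $y=1$. There $F$ restricts to a multiple of $w-w^{-1}$ or of $w-2+w^{-1}$, and the multiple is nonzero by irreducibility. So the common zeros lie in $T[2]$.

*Conclusion.* The curve is smooth, apart from the node when $\delta=1$, and this is an open condition in the family. So $C$ has genus $2h$. The fixed points of $\iota$ are the two smooth points in $T[2]$ if $\delta=0$. If $\delta=1$ they are the two branches of the node, since inversion acts as $-1$ on the tangent plane.

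The primitive normals of $\Delta$ are $\lambda\mapsto\pm\lambda_i/d_i$, and the curve meets the corresponding boundary divisors with multiplicity $d_i$. This gives (16). ∎

### 6.3 Density

By (16), the map $\mathbf k\mapsto\sum k_i\alpha(P_i)$ kills $\Lambda$. So we may take $u_i=n_iZ$ for some $Z\in\mathbb C^h$. Then $\phi_{\mathbf k+\lambda}=\chi^\lambda\phi_{\mathbf k}$ for $\lambda\in\Lambda$. For a gauge $\gamma$, put

$$s(k)=\gamma(k)\,\vartheta(z+kZ;\Omega),\qquad\kappa'_{ij}=e^{-2bn_in_j}\kappa_{ij}.\tag{17}$$

Each periodic factor $\gamma_i$ multiplies all four products in (2) by the same quantity. So by (14), $s$ satisfies (2) with

$$a_1=\frac1{\kappa'_{12}\kappa'_{13}},\qquad a_2=-\frac1{\kappa'_{12}\kappa'_{23}},\qquad a_3=\frac1{\kappa'_{13}\kappa'_{23}}.\tag{18}$$

**Proposition 7.** *The points $(a_1,a_2,a_3,s(0),\dots,s(n-1))$ given by the sequences (17) without zero terms are Zariski dense in $\mathbb C^{n+3}$.*

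*Proof.* Let $F$ vary in a small ball, with one vertex coefficient fixed. On this ball $\Omega$, $Z$ and the $\kappa_{ij}$ can be chosen holomorphically. Let $z$ vary in a small ball, and let $\gamma$ vary over all gauges. The resulting connected parameter space $U$ has dimension

$$(h+2)+h+(n+1-2h)=n+3.$$

Let $\Psi:U\to\mathbb C^{n+3}$ be the map in the statement. Let $U'\subset U$ be the set where $s$ has no zero term; it is the complement of countably many hypersurfaces.

It suffices to show that $\Psi$ is at most two-to-one on $U'$. Indeed, choose a point of $U'$ where $d\Psi$ has its maximal rank. If this rank were less than $n+3$, the fibre would contain a disc through that point, and all but countably many points of the disc would lie in $U'$. So the rank is $n+3$, and density follows.

A point of $\Psi(U')$ determines $s$. By (18) it determines the $\kappa'_{ij}$ up to a common sign. We show that $s$ and the $\kappa'_{ij}$ determine $(F,z,\gamma)$.

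For $\mathbf x\in(\mathbb C^*)^3$, consider the following three linear equations, for $i<j$, in an unknown sequence $w$:

$$x_ix_j\,w(k+n_i+n_j)-w(k)=f_{ij}(k)\big(x_j\,w(k+n_j)-x_i\,w(k+n_i)\big).\tag{19}$$

Here

$$f_{ij}(k)=\frac{s(k+n_i)\,s(k+n_j)}{\kappa'_{ij}\,s(k)\,s(k+n_i+n_j)}.$$

Map $(\mathbb C^*)^3$ to $T$ by $\chi^\lambda=\mathbf x^\lambda$. If $\mathbf x$ maps to the image of a point $p\in C$ outside $D_z$, then

$$w(k)=\gamma_0(k)^{-2}\,\mathbf x^{-\mathbf k}\phi_{\mathbf k}(p),\qquad k=\mathbf n\cdot\mathbf k,\tag{20}$$

is well defined and nonzero. It solves (19), because $f_{ij}(k)$ is the coefficient in (13) multiplied by $\gamma_0(k+1)^2/\gamma_0(k)^2$.

Fix very general $x_1,x_2$. The solutions of (19) for $(i,j)=(1,2)$ form a space $E$ of dimension $n_1+n_2$. On $E$ the other two equations take the form $Bw=x_3B'w$. Here $B$ and $B'$ are linear maps independent of $x_3$, and

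$$Bw=\big(w(k)-f_{i3}(k)\,x_i\,w(k+n_i)\big)_{i=1,2;\ k\in\mathbb Z}.$$

Suppose $Bw=0$ and $w(k)\ne0$. Computing $w(k+n_1n_2)$ in two ways shows that $x_1^{n_2}/x_2^{n_1}$ equals a number depending only on $k$ and the $f_{i3}$. This is excluded for very general $x_1,x_2$, so $B$ is injective.

Choose a left inverse $B^-$ of $B$. The solutions for a given $x_3$ lie in the eigenspace of $B^-B'$ with eigenvalue $1/x_3$. Hence the dimensions of the solution spaces, summed over all $x_3$, total at most $n_1+n_2$.

The pullback of $\chi^\mu F$ to $(\mathbb C^*)^3$ is squarefree, and its highest and lowest exponents of $x_3$ differ by $n_1+n_2$. So it has $n_1+n_2$ distinct nonzero roots $x_3$, and each gives a solution (20). Therefore (19) has a nonzero solution exactly at these roots, and that solution is unique up to scale.

Thus (19) determines the curve, and hence $F$. Since $\phi_0=1$, formula (20) then determines every $\phi_{\mathbf k}$ up to a constant factor. By Lemma 5(i) and base-point freeness, $D_z$ is the least common polar divisor of the $\phi_{k\mathbf e_1}$ away from $P_1$ and $\iota P_1$. By (12), $D_z$ determines $z$ in its small ball. Finally (17) determines $\gamma$. ∎

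### 6.4 Proof of Theorem C

First consider the sequences (17), including the gauges for type $(1,1,1)$. Rank is submultiplicative under entrywise products, so we bound the contribution of each factor to $M_c$.

- The theta function contributes at most $2^h$, by (8).
- The factor $e^{bk^2+b'k}$ contributes 1.
- A factor of odd period $d$ contributes at most $(d+1)/2\le2^{(d-1)/2}$. Its columns depend only on $y$ modulo $d$ and are unchanged by $y\mapsto-c-y$.
- A factor of even period $d$ contributes at most $d/2\le2^{(d-2)/2}$ once the parity of $x$ or of $y$ is fixed. There are then at most $d/2$ distinct rows or columns.

If $n$ is even, all $d_i$ are odd, and (11) bounds the diamond rank by $2^{(n-2)/2}$. If $n$ is odd, exactly one $d_i$ is even, and (11) bounds the half-diamond rank by $2^{(n-3)/2}$.

Now take the $a_i$ and $s(0),\dots,s(n-1)$ to be indeterminates. Each relevant minor of size $2^m+1$ is a rational function of them over $\mathbb Q$. By Proposition 7 (or directly, for type $(1,1,1)$) it vanishes on a Zariski dense set, so it is zero.

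Finally, let $s:\mathbb Z\to K^*$ be a solution over any field. It defines a homomorphism to $K$ from the polynomial ring over $\mathbb Z$ in these indeterminates. By induction in both directions, every term of the indeterminate sequence is a unit in the localization at the kernel, and maps to the corresponding $s(k)$. So the same minors vanish for $s$. ∎
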